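\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\def\IC{{\mathbb C}}
\def\ID{{\mathbb D}}
\def\IR{{\mathbb R}}
\def\tOmega{\tilde{\Omega}}
\def\zbar{{\overline{z}}}
\def\wbar{{\overline{w}}}
\def\dv{\mathop{\rm div}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Lewy's theorem for rough metrics: the sharp lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harmonic homeomorphisms of surfaces are known to be diffeomorphisms when the target metric is smooth, or of class $C^{1,1}$. We replace smoothness by a lower curvature bound of Osgood type and show that this bound is optimal. In particular, Lewy's theorem holds for all metrics whose gradient has modulus of continuity $\omega$ if and only if $\int_0 dt/\sqrt{t\omega(t)}=\infty$, and homeomorphic solutions of the Hopf equation into Alexandrov surfaces of curvature bounded below are locally quasiconformal.
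\end{abstract}

\section{Introduction}

H. Lewy \cite{Lewy} proved in 1936 that a harmonic homeomorphism of planar domains has nowhere vanishing Jacobian. For a target with a conformal metric $\rho(w)|dw|$, the corresponding result was obtained by R. Schoen and S.T. Yau \cite{SY} on closed negatively curved surfaces. G. Martin \cite{Martin} proved it for every smooth $\rho$, by showing that a harmonic mapping with non-negative Jacobian is locally quasiregular. For homeomorphisms, the Heinz--Lewy theorem \cite{Heinz2,Schulz} applies once the coefficients of the equation are Lipschitz, that is, when $\rho\in C^{1,1}$. We know of no earlier result for general metrics of lower regularity.

For a rough metric the natural equation is the Hopf equation, which does not involve derivatives of $\rho$. T. Iwaniec, L. Kovalev and J. Onninen \cite{IKO} showed that its homeomorphic solutions are harmonic when $\rho\equiv1$. See \cite{MY} for Lipschitz weights and \cite{GR} for metrics with isolated cone points.

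Some hypothesis on $\rho$ is necessary. The homeomorphism $x+iy\mapsto x+iy^3$ is harmonic near $0$ for the $C^{1,1/3}$ metric $\rho=(1-9|{\rm Im}\,w|^{4/3})^{-1/2}$. We shall see that the obstruction is negative curvature, and determine how much of it can be allowed. The terms in our main theorem are defined in \S\S1.1--1.3.

\begin{theorem}\label{MR}
Let $\Omega,\tOmega\subset\IC$ be domains and let $\rho$ be a metric on $\tOmega$ whose curvature has an Osgood lower bound. Let $f:\Omega\to\tOmega$ have $J(z,f)\ge0$ and $J(z,f)\not\equiv0$, and suppose that either
\begin{itemize}
\item[(a)] $\rho\in C^1$ and $f$ is harmonic, or
\item[(b)] $f$ is Hopf-harmonic, open and discrete (for instance a homeomorphism).
\end{itemize}
Then $f$ is locally quasiregular. Thus on each relatively compact subdomain $f=\varphi\circ g$, with $g$ quasiconformal and $\varphi$ holomorphic.

If $\rho$ is locally H\"older continuous, then $f\in C^1$, and $J(z,f)>0$ at exactly those points where $f$ is locally injective. In particular, if $f$ is a homeomorphism then it is a diffeomorphism.
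\end{theorem}

Case (a) with $\rho$ smooth is Martin's factorisation theorem. Even there one must exclude maps such as ${\rm Re}\,z$, and $g$ need not be a diffeomorphism at a branch point, as $z^2+\zbar^2/2$ shows. The topological hypothesis in (b) is needed already for $\rho\equiv1$: consider the well known map equal to $z/|z|$ for $0<|z|\le1$ and to $(z+1/\zbar)/2$ for $|z|\ge1$.

\begin{corollary}\label{cor}
Theorem \ref{MR} applies in each of the following cases.
\begin{itemize}
\item[(i)] $\rho$ is the metric, in an isothermal chart, of a closed Alexandrov surface of curvature bounded below, for example the boundary of a convex body.
\item[(ii)] $\nabla\log\rho$ has modulus of continuity $\omega$, where
\begin{equation}\label{osg}
\int_0^1\frac{dt}{\sqrt{t\,\omega(t)}}=\infty .
\end{equation}
\item[(iii)] $\rho$ is positive and continuous, and its curvature is at least $-\kappa(w)$, where $\kappa\ge0$ and $\exp(\epsilon\sqrt\kappa)\in L^1_{loc}$ for some $\epsilon>0$.
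\end{itemize}
\end{corollary}

These conditions are sharp.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus for which (\ref{osg}) fails. There is a non-positively curved metric $\rho$, with $\nabla\log\rho$ of modulus $2\omega$, and a $C^2$ harmonic homeomorphism whose Jacobian vanishes on a line and which is not locally quasiconformal. For any given $\gamma<1/2$ there is such an example with $\exp(|{\cal K}_\rho|^\gamma)\in L^1_{loc}$, where ${\cal K}_\rho$ is the curvature.
\end{theorem}

For example, Lewy's theorem holds for the modulus $t\log^\beta(1/t)$ precisely when $\beta\le2$. The metrics in Theorem \ref{sharp} are of the kind used by P. Hartman \cite{Hartman} to make geodesics branch, and one might expect branching to be the only obstruction for an individual metric. This is false.

\begin{theorem}\label{geo}
For each $\alpha<1$ there is a $C^{1,\alpha}$ metric, smooth except at one point, whose geodesics are uniquely determined by their initial data, and for which some harmonic homeomorphism is not a diffeomorphism.
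\end{theorem}

Our results are thus optimal for classes of metrics. We do not characterise the individual metrics for which Lewy's theorem holds.

The proof of Theorem \ref{MR} has three steps. We first derive a differential inequality for $1-|\mu_f|$ in which the curvature is not differentiated or evaluated pointwise. We then prove a super-averaging property for its solutions. This follows the plan of \cite{Martin}, where Heinz's lemma \cite{Heinz1} for $\Delta u\le Cu$ is used; condition (\ref{osg}) is that of V\'azquez's strong maximum principle \cite{Vazquez}. Finally, in case (b), we approximate $f$ by smooth harmonic maps, using the classical correspondence with minimal graphs and its convex duality. Gradient estimates for minimal graphs over limits of spaces with a constant lower Ricci bound appear in \cite{Cucinotta}.

\subsection{Metrics and curvature}

We identify vectors with complex numbers, write $dz$ and $dw$ for area measure, and put $\ID(r)=\{|z|<r\}$. We fix a smooth radial mollifier $\psi\ge0$ supported in $\ID$ and set $\psi_j(w)=j^2\psi(jw)$. Differential inequalities are meant in the sense of distributions.

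A {\em modulus} is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,1]$ with $\omega(0)=0$. It is an {\em Osgood modulus} if (\ref{osg}) holds. A {\em metric} is a function $\rho=e^\lambda$ with $\lambda\in L^1_{loc}$ such that, near each point, $\rho\in L^p$ for some $p>2$. Its curvature is given by ${\cal K}_\rho\,\rho^2=-\Delta\lambda$.

We say that the curvature has an {\em Osgood lower bound} if each point has a neighbourhood $V$ and an Osgood modulus $\omega$ with the following property. For every $t\in(0,1]$ there is a measurable vector field $X_t$ on $V$ such that
\begin{equation}\label{O}
\Delta\lambda\le\frac{\omega(t)}{t}\,\rho^2+\dv(\rho X_t),\qquad |X_t|\le\omega(t).
\end{equation}
The bound ${\cal K}_\rho\ge-\kappa$, with $\kappa>0$ constant, is the case $\omega(t)=\kappa t$, $X_t=0$.

Since $p>2$, the right side of (\ref{O}) has a continuous logarithmic potential. So locally
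\begin{equation}\label{riesz}
\lambda(w)=\lambda_0(w)+\int\log\frac1{|w-\zeta|}\,d\nu(\zeta)
\end{equation}
with $\lambda_0$ continuous and $\nu$ a finite positive measure. We use (\ref{riesz}) to define $\rho\in(0,\infty]$ at every point. Then $\rho$ is locally bounded away from $0$, and $\rho\in L^p$ forces every atom of $\nu$ to have mass less than $2/p$.

\subsection{Harmonic mappings and the Hopf differential}

The energy of $f$ is ${\cal E}(f)=\int\rho^2(f)(|f_x|^2+|f_y|^2)\,dz$. When $\rho\in C^1$, a {\em harmonic} mapping is a $C^1$ distributional solution of the tension equation
\begin{equation}\label{te}
f_{z\zbar}+2\lambda_w(f)f_zf_\zbar=0 .
\end{equation}
It then lies in $W^{2,r}_{loc}$ for all finite $r$. (By standard regularity theory, continuous $W^{1,2}_{loc}$ solutions are $C^1$.)

For a general metric, a continuous $f\in W^{1,2}_{loc}$ of locally finite energy is {\em Hopf-harmonic} if
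\[ \Phi=\rho^2(f)f_z\overline{f_\zbar} \]
agrees almost everywhere with a holomorphic function. Here $\infty\cdot0=0$. This is the equation for stationarity under changes of the independent variable, so it holds for minimisers of ${\cal E}$ among homeomorphisms.

\subsection{Quasiconformality}

All our mappings have $J=|f_z|^2-|f_\zbar|^2\ge0$, so the Beltrami coefficient $\mu_f=f_\zbar/f_z$ has $|\mu_f|\le1$. We write
\[ q=1-|\mu_f| . \]
Local quasiregularity means that $q$ is locally bounded away from $0$. The factorisation in Theorem \ref{MR} is then Stoilow's theorem. For this and other basic facts we refer to \cite{AIM}.

The adjugate of $Df$ is $D^\#f\,\zeta=\overline{f_z}\,\zeta-f_\zbar\,\overline\zeta$, and its norm is at most $2|f_z|$. For continuous $f\in W^{1,2}_{loc}$ and a smooth vector field $Y$ we have Piola's identity
\begin{equation}\label{piola}
\dv\big(D^\#f\;Y(f)\big)=(\dv Y)(f)\,J .
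\end{equation}

\section{A differential inequality for the dilatation}

We shall remove isolated singularities by the following observation.

\begin{lemma}\label{rem}
Let $q$, $F$ and $Z$ be locally bounded, with $\Delta q\le F+\dv Z$ off a discrete set. Then the inequality holds across that set, and locally $q$ agrees almost everywhere with the sum of a continuous and a superharmonic function.
\end{lemma}

\noindent{\bf Proof.} Subtract a local logarithmic potential of $F+\dv Z$, which is continuous. What remains is bounded and superharmonic off a discrete set, and so extends superharmonically. \hfill$\Box$

\medskip

We always use this lower semicontinuous representative of $q$.

\begin{theorem}\label{ineq}
Let $\rho\in C^1(V)$ satisfy (\ref{O}), and let $f$ be a non-constant harmonic mapping into $V$ with $J\ge0$. Then $\Phi$ is holomorphic, $q$ is continuous, and for each $t\in(0,1]$ there is a vector field $Z_t$ with
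\begin{equation}\label{star}
\Delta q\le4|\Phi|\Big(\frac{\omega(t)}{t}\,q+\omega(t)^2\Big)+\dv Z_t,\qquad|Z_t|\le4\,\omega(t)\,|\Phi|^{1/2}.
\end{equation}
If $X_t$ is continuous, we may take
\begin{equation}\label{Z}
Z_t=2|\mu_f|\,\rho(f)\,D^\#f\;X_t(f).
\end{equation}
\end{theorem}

\noindent{\bf Proof.} Put
\[ a=\rho(f)f_z,\qquad b=\rho(f)\overline{f_\zbar},\qquad A=\lambda_\wbar(f)\overline{f_z}-\lambda_w(f)f_\zbar=\tfrac12D^\#f\;\nabla\lambda(f). \]
The tension equation gives
\begin{equation}\label{ab}
a_\zbar=Aa,\qquad b_\zbar=-Ab .
\end{equation}
Locally choose a continuous $s\in W^{1,2}$ with $s_\zbar=A$. Then $a=e^sh$ and $b=e^{-s}\tilde h$ with $h,\tilde h$ holomorphic, and $\Phi=h\tilde h$. As $|b|\le|a|$ and $f$ is not constant, $h\not\equiv0$ and $\tilde h/h$ is holomorphic. Hence
\[ k=|\mu_f|=e^{-2{\rm Re}\,s}\,|\tilde h/h| \]
is continuous. If $\tilde h\equiv0$ there is nothing more to prove. Otherwise, by Lemma \ref{rem}, we may work away from the zeros of $k$. There $u=-\log k\in W^{1,2}_{loc}$ and
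\[ \Delta u=8\,{\rm Re}\,A_z=2\dv\big(D^\#f\;\nabla\lambda(f)\big). \]

Convolve (\ref{O}) with $\psi_j$, compose with $f$, multiply by $J\ge0$ and use (\ref{piola}). Letting $j\to\infty$ we obtain
\[ \Delta u\le2\,\frac{\omega(t)}t\,\rho^2(f)J+2\dv Y,\qquad|Y|\le2\omega(t)|a|, \]
where $Y$ is a weak-$*$ limit of $D^\#f\,((\rho X_t)*\psi_j)(f)$. Test this with $k\eta$, where $\eta\ge0$ is a test function. Since $\nabla q=-\nabla k=k\nabla u$, the result is
\[ \Delta q+k|\nabla u|^2\le2\,\frac{\omega(t)}t\,k\rho^2(f)J+2k\,Y\cdot\nabla u+\dv(2kY). \]
Now $2Y\cdot\nabla u\le|\nabla u|^2+|Y|^2$ and $k|a|^2=|\Phi|$. The latter gives
\[ k\rho^2(f)J=|\Phi|(1-k^2)\le2|\Phi|q,\quad k|Y|^2\le4\omega(t)^2|\Phi|,\quad|2kY|\le4\omega(t)|\Phi|^{1/2}. \]
So (\ref{star}) holds with $Z_t=2kY$. \hfill$\Box$

\medskip

The constants in (\ref{star}) involve neither an upper bound for $\rho$ nor its gradient. This is what allows us to reach singular metrics.

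\section{Super-averaging under the Osgood condition}

Where $\Phi$ is bounded, (\ref{star}) implies the hypothesis of the next lemma, with $\omega$ replaced by a constant multiple depending only on $\sup|\Phi|$ and $\omega(1)$.

\begin{lemma}\label{avg}
Let $0\le q\le1$ on $\ID(R)$, $R\le1$. Suppose that for each $t\in(0,1]$
\[ \Delta q\le\frac{\omega(t)}t\,q+\omega(t)+\dv Z_t,\qquad|Z_t|\le\omega(t). \]
Then, with $I=\frac1{2\pi}\int_{\ID(R)}q\,dz$,
\begin{equation}\label{harn}
\int_0^I\frac{dt}{\sqrt{q(0)^2+6t\,\omega(t)}}\le R .
\end{equation}
In particular, for an Osgood modulus, a positive lower bound for $I$ gives a positive lower bound for $q(0)$.
\end{lemma}

\noindent{\bf Proof.} Let $m(r)$ be the mean of $q$ over $|z|=r$, and let $M(r)=\int_0^rm$. By Lemma \ref{rem}, $m$ is continuous and $m(0+)=q(0)$. Also $I\le M(R)\le1$. If $q$ and $Z_t$ are smooth, the divergence theorem on $\ID(r)$ gives
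\[ m'(r)\le\frac{\omega(t)}t\,M(r)+2\omega(t). \]
By mollification, the integrated form of this inequality holds in general. On an interval $[r_1,r_2]$ we choose $t=M(r_2)$ and find
\[ m(r_2)-m(r_1)\le3\,\omega(M(r_2))\,(r_2-r_1). \]
(If $M(r_2)=0$ this is trivial.) Since $M'=m\ge0$, the continuous function $m^2-6\int_0^M\omega$ has non-positive upper right Dini derivative, and so is non-increasing. Therefore
\[ M'\le\sqrt{q(0)^2+\epsilon+6M\omega(M)} \]
for every $\epsilon>0$. Separate the variables and let $\epsilon\to0$. \hfill$\Box$

\begin{corollary}\label{dich}
Suppose that $0\le q\le1$ satisfies (\ref{star}), with an Osgood modulus and $\Phi$ bounded, near each point of a domain. Then either $q\equiv0$ or $q$ is locally bounded away from $0$.
\end{corollary}

\noindent{\bf Proof.} The set $\{q=0\}$ is open by Lemma \ref{avg} and closed by lower semicontinuity. A positive lower semicontinuous function has a positive minimum on each compact set. \hfill$\Box$

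\subsection{An interior estimate}

\begin{lemma}\label{apriori}
Let $\rho\ge c>0$ be a smooth metric on $\ID(1/2)$ satisfying (\ref{O}) with an Osgood modulus $\omega$. Let $F$ be an orientation preserving harmonic diffeomorphism of $\ID$ onto $\ID(1/2)$ with ${\cal E}(F)\le E$ and $|F(0)|\le1/4$. Then $|\mu_F(0)|\le k_0$, where $k_0<1$ depends only on $\omega$, $c$ and $E$.
\end{lemma}

\noindent{\bf Proof.} All constants below depend only on $\omega,c,E$. The continuum $\Gamma=\{|F|\le1/4\}$ contains $0$. Composing $F$ with a fixed cut-off function shows that the capacity of $\Gamma$ in $\ID$ is bounded. By Gr\"otzsch's theorem, $\Gamma\subset\ID(R)$ for a constant $R<1$. Hence $\int_{\ID(R)}J\,dz\ge\pi/16$.

Since $\int_\ID|\Phi|\le E$, we have $|\Phi|\le L$ on $\ID(R)$ for a constant $L$. At points of $\ID(R)$ where $q\le\delta\le1/2$,
\[ c^2J\le|\Phi|\,(1-|\mu_F|^2)/|\mu_F|\le4L\delta . \]
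So for a small constant $\delta$, the integral of $J$ over $\ID(R)\cap\{q>\delta\}$ is at least $\pi/32$. M\"uller's theorem \cite{Muller} states that, for $J\ge0$, the integral of $J\log(2+J)$ over $\ID(R)$ is bounded in terms of $R$ and $\|F\|_{W^{1,2}(\ID)}$. It follows that the area of $\ID(R)\cap\{q>\delta\}$ is bounded below, and hence so is $\int_{\ID(R)}q\,dz$. Now apply Theorem \ref{ineq} and Lemma \ref{avg}. \hfill$\Box$

\section{Singular metrics and the Hopf equation}

\subsection{Smoothing the metric}

Let $\rho\in L^p(V)$ satisfy (\ref{O}) and (\ref{riesz}), and put $\rho_j=\exp(\lambda*\psi_j)$.

\begin{lemma}\label{smooth}
On each compact subset of $V$ the following hold.
\begin{itemize}
\item[(i)] $\rho_j\to\rho$ everywhere, and $c\le\rho_j\le(1+o(1))\rho$ uniformly, for some $c>0$.
\item[(ii)] For large $j$, $\rho^2*\psi_j\le C_0\rho_j^2$, where $C_0\ge1$ depends only on $p$. Hence $\rho_j$ satisfies (\ref{O}) with the modulus $C_0\omega$ and the smooth fields $\rho_j^{-1}\,(\rho X_t)*\psi_j$.
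\item[(iii)] For each $\delta>0$ there is a finite set $S_\delta$ such that, outside any given neighbourhood of $S_\delta$, we have $\rho*\psi_j\le(1+\delta)\rho_j$ for large $j$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Part (i) holds because the integral in (\ref{riesz}) is superharmonic. For the rest we use Jensen's inequality as in \cite{BM}. Let $\ell_\zeta(w)=-\log|w-\zeta|$ and
\[ G(s)=\sup_\zeta\int\exp\Big(2s\Big[\ell_\zeta(w)-\int\ell_\zeta\,\psi\Big]\Big)\psi(w)\,dw . \]
For $w\in\ID$ the bracket is at most $\max(\ell_\zeta(w),0)+C$, uniformly in $\zeta$. So $1\le G(s)<\infty$ for $0<s<1$. By H\"older's inequality $G(s')\le G(s)^{s'/s}$ for $s'\le s$, and so $G(s)\to1$ as $s\to0$.

Consider a compact set at each point of which $\nu$ has mass less than $s$. There is $r>0$ such that $\nu(\{|\zeta-w_0|<r\})\le s$ for all $w_0$ in this set. The function $\lambda_0$, and the potential of the part of $\nu$ outside this disk, have oscillation $o(1)$ on $|w-w_0|<1/j$, uniformly in $w_0$. To the remaining part of $\nu$, normalised to be a probability measure, apply Jensen's inequality. Since the bracket is unchanged by translation and scaling, we obtain
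\[ (\rho^2*\psi_j)(w_0)\le(1+o(1))\,G(s)\,\rho_j^2(w_0). \]
For (ii) take $s=2/p$. For (iii) take $s$ small and let $S_\delta$ be the set of atoms of mass at least $s$. In both cases we also use $(\rho*\psi_j)^2\le\rho^2*\psi_j$. \hfill$\Box$

\subsection{The inverse mapping}

Let $f$ be as in case (b) of Theorem \ref{MR}. If $\Phi\equiv0$ then $f$ is holomorphic and the theorem is clear, so assume $\Phi\not\equiv0$. Let $S$ consist of the zeros of $\Phi$ and the points where $f$ is not locally injective. Since $f$ is open and discrete, $S$ is discrete.

Fix $z_0\notin S$ with $f(z_0)\in V$. By a conformal change of the variable $z=x+iy$ we arrange that $\Phi\equiv1/4$ near $z_0$. By a similarity of the target we arrange that $f(z_0)=0$, and that a local inverse $g=\xi+iv$ of $f$ is defined on a neighbourhood of $\overline\ID\subset V$. Conditions (\ref{O}), (\ref{star}) and (\ref{Z}) are invariant under these changes. Put
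\[ \Omega_0=g(\ID),\qquad P=\rho(f)|f_x|,\qquad Q=\rho(f)|f_y| . \]
Then $P\in L^2(\Omega_0)$, and almost everywhere
\begin{equation}\label{PQ}
\rho(f)<\infty,\qquad f_x\perp f_y,\qquad P^2-Q^2=1,\qquad\rho^2(f)J=PQ .
\end{equation}
We do not yet know that $Q>0$ almost everywhere.

The change of variables formula holds for planar $W^{1,2}$ homeomorphisms \cite[Chapter 3]{AIM}. Together with (\ref{piola}) it gives, for a test field $Y$,
\[ \int v\dv Y\,dw=-\int Y(f)\cdot if_x\,dz,\qquad\int\xi\dv Y\,dw=\int Y(f)\cdot if_y\,dz . \]
So $v$ is a continuous function of bounded variation, whose gradient is the image under $f$ of the measure $if_x\,dz$. Likewise $\nabla\xi$ is the image of $-if_y\,dz$. Since $P\ge1$ we have $|f_y|\le\rho(f)J$. Hence $\xi\in W^{1,p}$ with $|\nabla\xi|\le\rho$, and $\nabla\xi(f)=f_x/|f_x|^2$ almost everywhere on $\{J>0\}$. In particular
\begin{equation}\label{Q2}
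\int_\ID\rho\sqrt{\rho^2-|\nabla\xi|^2}\,dw=\int_{\Omega_0}Q^2\,dz .
\end{equation}

\subsection{Approximation by minimal graphs}

We use the following form of the Jenkins--Serrin theorem; see \cite{Spruck,ARS}. {\em If $\sigma$ is a smooth metric on $\overline\ID$ for which $\partial\ID$ has positive geodesic curvature, then every smooth function on $\partial\ID$ extends to a function in $C^\infty(\overline\ID)$ whose graph is minimal in $(\ID,\sigma)\times\IR$.} No interior curvature condition is required.

Let $\sigma_j=\rho_je^{\beta_j}$, where $\beta_j$ is smooth, $0\le\beta_j\le1/j$, and $\beta_j=0$ on $\ID(3/4)$. We choose the radial derivative of $\beta_j$ on $\partial\ID$ so large that the theorem applies to $\sigma_j$. Let $v_j$ be the solution for smooth boundary values satisfying
\[ \sup_{\partial\ID}|v_j-v|\cdot\int_{\partial\ID}\sigma_j\,|dw|\le1/j . \]
Thus $\dv(\nabla v_j/W_j)=0$, where $W_j=(1+|\nabla v_j|^2/\sigma_j^2)^{1/2}$, and the graph has area ${\cal A}_j=\int_\ID\sigma_j^2W_j\,dw$. Define the conjugate function $\xi_j$ by $i\nabla\xi_j=\nabla v_j/W_j$. Then
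\[ |\nabla\xi_j|^2/\sigma_j^2=1-W_j^{-2}, \]
and $g_j=\xi_j+iv_j$ is holomorphic for the conformal structure of the graph.

\begin{lemma}\label{conv}
Let $n_j$ be the unit vector in $\IR^3$ whose first two components are those of $(\nabla\xi_j/\sigma_j)(f)$ in the frame $f_x/|f_x|$, $if_x/|f_x|$, and whose third is $1/W_j(f)$. Let $n=(1/P,0,Q/P)$. Then the areas ${\cal A}_j$ are bounded, and
\[ \int_{\Omega_0}P^2|n_j-n|^2\,dz\to0 . \]
\end{lemma}

\noindent{\bf Proof.} For $\chi\in C^\infty(\overline\ID)$ with $|\nabla\chi|\le\sigma_j$, put
\[ I_j(\chi)=\int_\ID\sigma_j\sqrt{\sigma_j^2-|\nabla\chi|^2}\,dw+\int_{\Omega_0}(\chi\circ f)_x\,dz . \]
The second term is the integral over $\ID$ of the divergence free field $i\nabla\chi$ against the measure $\nabla v$. By the Gauss--Green formula it differs from $\int_\ID i\nabla\chi\cdot\nabla v_j\,dw$ by at most $1/j$. The Cauchy--Schwarz inequality gives
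\[ \sigma_j\sqrt{\sigma_j^2-|\nabla\chi|^2}+i\nabla\chi\cdot\nabla v_j\le\sigma_j^2W_j, \]
with equality for $\chi=\xi_j$. Therefore
\begin{equation}\label{dual}
I_j(\chi)-1/j\le{\cal A}_j\le I_j(\xi_j)+1/j .
\end{equation}

The functions $\theta_j=\sigma_j(f)/\rho(f)$ are uniformly bounded and tend to $1$ almost everywhere. Changing variables, and using (\ref{PQ}) and dominated convergence,
\begin{eqnarray}
I_j(\xi_j)&=&\int_{\Omega_0}\big(\theta_j^2PQ\,n_j^{(3)}+\theta_jP\,n_j^{(1)}\big)\,dz\;=\;\int_{\Omega_0}P^2\,n_j\cdot n\,dz+o(1)\nonumber\\
&=&\int_{\Omega_0}P^2\,dz-\frac12\int_{\Omega_0}P^2|n_j-n|^2\,dz+o(1).\label{gap}
\end{eqnarray}
In particular the ${\cal A}_j$ are bounded.

It remains to find good competitors in (\ref{dual}). Fix $\delta>0$. Choose a smooth function $T$ on $\IR$ with $0\le T'\le1$, which is locally constant near the finite set $\xi(S_\delta)$ and satisfies $\int_{\Omega_0}T'(x)\,dz\ge(1-\delta)|\Omega_0|$. Put
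\[ \chi_j=(1+\delta)^{-1}\,(T\circ\xi)*\psi_j . \]
For large $j$, $\nabla\chi_j$ vanishes on a fixed neighbourhood of $S_\delta$. Elsewhere $|\nabla\chi_j|\le\rho_j\le\sigma_j$ by Lemma \ref{smooth}(iii).

We have $\nabla\chi_j\to(1+\delta)^{-1}T'(\xi)\nabla\xi$ almost everywhere. By dominated convergence and (\ref{Q2}), the first term of $I_j(\chi_j)$ has a limit which is at least $\int_{\Omega_0}Q^2$. The functions $\chi_j\circ f$ converge uniformly to $(1+\delta)^{-1}T(x)$. They are bounded in $W^{1,2}(\Omega_0)$ because $f$ has finite energy, so their derivatives converge weakly. Hence
\[ \liminf I_j(\chi_j)\ge\int_{\Omega_0}Q^2\,dz+\frac{1-\delta}{1+\delta}\,|\Omega_0| . \]
Since $Q^2+1=P^2$ and $\delta$ is arbitrary, (\ref{dual}) gives $\liminf I_j(\xi_j)\ge\int_{\Omega_0}P^2$. Comparison with (\ref{gap}) proves the lemma. \hfill$\Box$

\subsection{Passing to the limit}

\begin{theorem}\label{limit}
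In case (b), $f$ is locally quasiconformal on $\Omega\setminus S$. On $f^{-1}(V)$ the function $q$ satisfies (\ref{star}) with the modulus $C_0\omega$.
\end{theorem}

\noindent{\bf Proof.} Let $B=\ID(1/4)$ and $w_0\in B$. Parametrise the graph of $v_j$ over $\ID(1/2)$ conformally by $\ID$, with $0$ lying over $w_0$. As the graph is minimal, the horizontal component $F$ is a $\rho_j$-harmonic diffeomorphism onto $\ID(1/2)$. It satisfies
\[ {\cal E}(F)\le2{\cal A}_j,\qquad|\mu_F(0)|=\frac{W_j(w_0)-1}{W_j(w_0)+1}. \]
Lemmas \ref{apriori}, \ref{smooth} and \ref{conv} now show that $W_j\le W$ on $B$ for large $j$, with $W$ a constant. The third component in Lemma \ref{conv} then gives $Q/P\ge1/W$ almost everywhere on $g(B)$. So $f$ is quasiconformal on $g(B)$, and $g$ on $B$.

We therefore have $\nabla v=(P/Q)(g)\,i\nabla\xi$ on $B$, while $\nabla v_j=W_j\,i\nabla\xi_j$. Since $\rho^2dw$ pulls back to $PQ\,dz\le P^2dz$, Lemma \ref{conv} shows that $W_j\to(P/Q)(g)$ and $Dg_j\to Dg$ in measure on $B$. The $Dg_j$ are dominated by a multiple of $\rho\in L^p$. After adding constants, $g_j\to g$ in $W^{1,p}(B)$, and so uniformly.

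Let $B'=\ID(1/8)$, and let $U$ be a disk about $z_0$ with $\overline U\subset g(B')$. For large $j$, $g_j|B'$ has degree $1$ about each point of $U$. Being holomorphic on the graph, it has a smooth inverse $f_j:U\to B'$, and $(f_j,y)$ is a conformal parametrisation of part of the graph. So $f_j$ is $\rho_j$-harmonic with Hopf differential $1/4$. Also $f_j\to f$ uniformly on $U$.

Let $\eta$ be a test function and $\Theta$ a test field on $U$, and suppose $Y_j\to Y$ in $L^2(B')$. Changing variables,
\begin{eqnarray*}
\int\eta\,|\mu_{f_j}|\,dz&=&\int_{B'}\eta(g_j)\,|\mu_{g_j}|\,J(w,g_j)\,dw,\\
\int\eta\,\big(|(f_j)_x|^2+|(f_j)_y|^2\big)\,dz&=&\int_{B'}\eta(g_j)\,(W_j+W_j^{-1})\,dw,\\
\int\Theta\cdot D^\#f_j\;Y_j(f_j)\,dz&=&\int_{B'}\Theta(g_j)\cdot Dg_j\,Y_j\,dw .
\end{eqnarray*}
Each right side converges to the corresponding expression for $g$. Thus $|\mu_{f_j}|\to|\mu_f|$ as distributions, and
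\begin{equation}\label{lim}
f_j\to f\ \mbox{in $W^{1,2}_{loc}(U)$},\qquad D^\#f_j\;Y_j(f_j)\to D^\#f\;Y(f)\ \mbox{as distributions}.
\end{equation}
Apply Theorem \ref{ineq} to $f_j$, and use (\ref{lim}) with $Y_j=2|\mu_{g_j}|\,(\rho X_t)*\psi_j$. We obtain (\ref{star}) on $U$, with modulus $C_0\omega$ and with $Z_t$ given by (\ref{Z}). Neither $C_0$ nor this formula depends on $z_0$. So (\ref{star}) holds on $f^{-1}(V)\setminus S$, and Lemma \ref{rem} removes $S$. \hfill$\Box$

\subsection{Completion of the proof}

In both cases of Theorem \ref{MR}, the function $q$ satisfies (\ref{star}) locally, by Theorems \ref{ineq} and \ref{limit}. Since $J\not\equiv0$, Corollary \ref{dich} shows that $f$ is locally quasiregular.

Suppose now that $\rho$ is locally H\"older continuous, with exponent $\alpha\le1$. We claim that locally
\begin{equation}\label{sim}
a=\rho(f)f_z=e^sh,\qquad\mbox{$s$ continuous, $h$ holomorphic.}
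\end{equation}
In case (a) this was shown in Theorem \ref{ineq}.

In case (b), $\rho$ is locally bounded, so $\Delta\lambda\le C+\dv Y$ locally, with $Y$ bounded. Mollify this, and test on a disk of radius $2r$ with $\eta^2(\sup\lambda*\psi_j-\lambda*\psi_j)$, where $\eta$ is a standard cut-off and the supremum is over the disk. This gives $\lambda\in W^{1,2}_{loc}$ and
\[ \int_{|w-w_0|<r}|\nabla\lambda|^2\,dw\le Cr^{2\alpha}. \]
Let $A=\frac12D^\#f\,\nabla\lambda(f)$. As $f$ is locally quasiregular, it is locally H\"older continuous with locally bounded multiplicity, and $|A|^2\le C|\nabla\lambda|^2(f)J$. So the integral of $|A|^2$ over disks of radius $r$ is at most $Cr^\beta$, for some $\beta>0$. Summing over dyadic annuli shows that the Cauchy transform $s\in W^{1,2}_{loc}$ of a cut-off of $A$ is continuous.

The maps $f_j$ satisfy (\ref{ab}). By (\ref{lim}), $a_j\to a$ in $L^2_{loc}(U)$. The $A_j$ are bounded in $L^2(U)$ by uniform quasiconformality, and converge weakly to $A$ by (\ref{lim}). Hence $a_\zbar=Aa$ off $S$. Then $e^{-s}a$ is holomorphic off $S$ and locally square integrable, so it is holomorphic. This proves (\ref{sim}).

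Now $\rho(f)\overline{f_\zbar}=e^{-s}\Phi/h$, and $\Phi/h$ is holomorphic because $|f_\zbar|\le|f_z|$. So $f\in C^1$. We finish with the degree argument of \cite{Martin}. If $h$ vanishes to order $m\ge0$ at a point, say $0$, then
\[ f_z=c_1z^m+o(|z|^m),\qquad f_\zbar=c_2\zbar^m+o(|z|^m), \]
and $|c_2|<|c_1|$ by quasiregularity. Integrating along rays,
\[ f(z)-f(0)=\frac{c_1z^{m+1}+c_2\zbar^{m+1}}{m+1}+o(|z|^{m+1}), \]
so the local degree is $m+1$. Thus $f$ is locally injective at $0$ if and only if $m=0$, that is, if and only if $J(0,f)>0$. Theorem \ref{MR} is proved. \hfill$\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{cor}.} (i) By Reshetnyak's theory, such a surface has isothermal charts in which $\lambda$ is a difference of subharmonic functions, $\Delta\lambda\le\kappa\rho^2$ for a constant $\kappa>0$, and all atoms of $-\Delta\lambda$ have mass less than $2\pi$; see \cite[\S2 and Appendix]{Richard}. The last property gives $\rho\in L^p$ locally for some $p>2$ \cite{BM}. Take $\omega(t)=\kappa t$.

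(ii) Let $\lambda^t$ be the mollification of $\lambda$ at a scale which is a small fixed multiple of $t$. Then $|\Delta\lambda^t|\le C\omega(t)/t$ and $|\nabla\lambda-\nabla\lambda^t|\le\omega(t)$. Take $\rho X_t=\nabla\lambda-\nabla\lambda^t$. Then (\ref{O}) holds locally with a multiple of $\omega$.

(iii) On a relatively compact disk $V$ we have $\|(\kappa-M)_+\|_{L^3(V)}\le Ce^{-\epsilon\sqrt M/4}$. Take $M=16\epsilon^{-2}\log^2(1/t)$, and let $\rho X_t$ be the gradient of the logarithmic potential of $(\kappa-M)_+\rho^2$ on $V$. Then $|X_t|\le Ct$, and (\ref{O}) holds with the Osgood modulus $Ct\log^2(e^3/t)$. \hfill$\Box$

\section{Sharpness}

\subsection{Failure of the Osgood condition}

\noindent{\bf Proof of Theorem \ref{sharp}.} On the strip $|{\rm Im}\,w|<1/2$ let
\[ \lambda(w)=\Lambda({\rm Im}\,w),\qquad\Lambda(s)=\int_0^{|s|}\omega(t)\,dt . \]
Then $\Lambda$ is convex, and $\Lambda'$ has modulus $2\omega$. By concavity $\Lambda(s)\ge\frac12|s|\,\omega(|s|)$. Since (\ref{osg}) fails,
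\[ H(s)=\int_0^s\big(1-e^{-2\Lambda(t)}\big)^{-1/2}\,dt \]
is finite. Its inverse $h$ satisfies $h'=(1-e^{-2\Lambda(h)})^{1/2}$, so $h'$ vanishes exactly at $0$. Away from $0$,
\[ h''=\Lambda'(h)\,e^{-2\Lambda(h)}=\Lambda'(h)(1-h'^2), \]
and by continuity $h$ is $C^2$ and this holds at $0$ too. For the homeomorphism $f(x+iy)=x+ih(y)$ we have
\[ f_{z\zbar}=ih''/4,\qquad f_zf_\zbar=(1-h'^2)/4,\qquad2\lambda_w(f)=-i\Lambda'(h). \]
So $f$ satisfies (\ref{te}). On the real axis $J=h'=0$, and the continuous function $|\mu_f|$ equals $1$.

Given $0<\gamma<1/2$, take $\omega(t)=t\log^\beta(C/t)$ with $2<\beta<1/\gamma$ and $C$ large. Then (\ref{osg}) fails and $|{\cal K}_\rho|\le\log^\beta(C/|{\rm Im}\,w|)$, so $\exp(|{\cal K}_\rho|^\gamma)$ is locally integrable. \hfill$\Box$

\medskip

Replacing $h$ by $\max(h,0)$ gives a harmonic mapping with $J\ge0$ and $J\not\equiv0$ which is not open. So the factorisation in Theorem \ref{MR} fails as well.

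\subsection{Geodesics need not branch}

\noindent{\bf Proof of Theorem \ref{geo}.} Let $N\ge5$ be odd, $r=|z|$ and $\phi=r^{N-1}$. Near $z=0$ consider
\[ ds^2=\cosh^2\!\phi\;dx^2+\sinh^2\!\phi\;dy^2 . \]
Away from $0$ this is a smooth metric, with curvature ${\cal K}=-\Delta\phi/(\sinh\phi\cosh\phi)$. Thus $0\le-{\cal K}\le(N-1)^2/r^2$.

Put $\tau=\int_0^y\sinh\phi\,dy$. The map $(x,y)\mapsto(x,\tau)$ is a smooth homeomorphism. Its inverse is H\"older continuous, since $\tau_y\ge y^{N-1}$. In the coordinates $(x,\tau)$,
\[ ds^2=\cosh^2\!\phi\;dx^2+(d\tau-\tau_x\,dx)^2 \]
is H\"older continuous, and Euclidean at $0$. By the Korn--Lichtenstein theorem there is an isothermal coordinate $w(x,\tau)$, a $C^1$ diffeomorphism with $w(0)=0$ and $Dw(0)=I$. Averaging it with $\overline{w(x,-\tau)}$, we may assume that it commutes with reflection in the real axis. Write $ds=\rho|dw|$, so that $\rho$ is continuous, smooth off $0$, and $\rho(0)=1$.

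The bound on ${\cal K}$ shows that ${\cal K}\in L^p(dw)$ for $p<(N+1)/2$. As $\lambda$ is bounded, $\Delta\lambda=-{\cal K}\rho^2$ holds across $0$. So $\lambda\in W^{2,p}_{loc}$, and $\rho\in C^{1,\alpha}$ if $N$ is large.

The map $f(z)=w(x,\tau(x,y))$ is a $C^1$ homeomorphism with $J(0,f)=0$ and $\Phi\equiv1/4$. Off $0$ it is a smooth diffeomorphism, and there the equation $\Phi_\zbar=0$ is equivalent to (\ref{te}). Since $f\in C^1$, it is harmonic across $0$.

It remains to show that two geodesics leaving $0$ in the same direction coincide near $0$. We have $|w|\le(1+o(1))r$ and $|{\rm Im}\,w|\le C|\tau|\le Cr^N$. Hence
\begin{equation}\label{two}
0\le\Delta\lambda\le\min\Big\{\frac{(N-1)^2+o(1)}{|w|^2},\ \frac{C}{|{\rm Im}\,w|^{2/N}}\Big\}.
\end{equation}
Write the two geodesics as graphs over their common tangent ray, with parameter $s\ge0$, and let $d(s)$ be the difference of their heights. Along a geodesic, the angle of the tangent changes by the integral of the normal derivative of $\lambda$. Green's formula on the region between the graphs therefore gives
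\begin{equation}\label{green}
|d'(s)|\le(1+o(1))\int_0^sm(t)\,dt+C|d(s)|,
\end{equation}
where $m(t)$ is the integral of $\Delta\lambda$ over the segment joining the two graphs at parameter $t$.

If the direction is not real, (\ref{two}) gives $m(t)\le Ct^{-2/N}|d(t)|$. Then $|d'(s)|\le C\sup_{[0,s]}|d|$, and $d=0$ near $0$.

If the direction is real, we may take one geodesic to be the real axis, by symmetry. The second bound in (\ref{two}) gives $m\le C|d|^{1-2/N}$. So $d^*=\sup_{[0,s]}|d|$ satisfies $d^*\le Cs^2(d^*)^{1-2/N}+Cs\,d^*$, whence $d^*\le Cs^N$ for small $s$. Thus $L=\sup_{0<s\le s_0}|d(s)|/s^N$ is finite. Inserting the first bound of (\ref{two}) in (\ref{green}) and integrating twice, we get
\[ L\le\frac{(N-1)^2+o(1)}{N(N-1)}\,L\qquad\mbox{as $s_0\to0$.} \]
Hence $L=0$ for small $s_0$, as required. \hfill$\Box$

\end{document}
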